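# BOUNDARIES OF POSITIVE CURRENTS IN MANIFOLDS OF SPECIAL HOLONOMY

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine which smooth cycles bound positive currents in the special Lagrangian, associative, coassociative and Cayley geometries of a compact manifold. A cycle bounds exactly when it is homologous to zero and each of its tangent planes lies in a calibrated plane. The second condition is vacuous in the associative and Cayley cases. In contrast with complex geometry, the cycle need not bound a calibrated variety, even if it is real analytic. Siu's theorem also fails in all four geometries: every compact subset of a calibrated submanifold is the set of positive density of a closed positive current.

**Table of contents.**

1. The Boundary Theorem
2. The Cone of Calibrated Planes
3. The Linear Boundary Equation
4. Thickening a Calibrated Sheet
5. Completing the Construction
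6. Cycles Which Bound No Chain

## 1. The Boundary Theorem

The theorem of Alexander and Wermer [AW] recognizes the boundaries of positive holomorphic chains by linear inequalities. Harvey and Lawson's proof for curves [HL₂] has two steps. Duality converts the inequalities into a positive current, and this current is then shown to be a holomorphic chain. They carried both steps to compact complex manifolds in [HL₃], and the first step to general calibrations in [HL₄]. We show that in the four special holonomy geometries, on a compact manifold, the inequalities impose only the obvious conditions and the second step is false.

Throughout, $X$ is a compact connected Riemannian $n$-manifold with one of the following parallel calibrations $\phi$ of degree $p$ (see [HL₁], [J]).

| Geometry | Holonomy contained in | $n$ | $p$ | $\phi$ |
|---|---|---|---|---|
| special Lagrangian | $SU(p)$ | $2p$ | $\ge3$ | $\operatorname{Re}\Omega$ |
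| associative | $G_2$ | 7 | 3 | $\varphi$ |
| coassociative | $G_2$ | 7 | 4 | $\psi=*\varphi$ |
| Cayley | $\mathrm{Spin}(7)$ | 8 | 4 | $\Phi$ |

In the first case $\omega$ denotes the Kähler form. Flat tori are allowed. We put $m=n-p$, so that $m\ge3$.

**Definition 1.1.** A **$\phi$-plane** is a unit simple $p$-vector $\xi$ with $\phi(\xi)=1$. Let $G$ be the set of $\phi$-planes at a point, $\Lambda$ its span, and $\Lambda_+$ the convex cone it generates. A current $T$ of finite mass is **positive** if $\vec T\in\Lambda_+$ almost everywhere. It is **strictly positive** where $\vec T$ is interior to $\Lambda_+$ in $\Lambda$. A **$\phi$-chain** is a positive integral current.

**Definition 1.2.** A **smooth cycle** is a finite sum $\Gamma=\sum n_k\Gamma_k$, where the $n_k$ are positive integers and the $\Gamma_k$ are disjoint compact connected oriented $C^\infty$ submanifolds of dimension $p-1$. A $(p-1)$-plane is **admissible** if it lies in a $\phi$-plane. A cycle or submanifold is admissible if all its tangent planes are.

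**Example 1.3.** In the associative and Cayley geometries every smooth cycle is admissible. In the special Lagrangian case admissibility means $\omega|_\Gamma=0$, and in the coassociative case it means $\varphi|_\Gamma=0$. See [HL₁].

**Proposition 1.4.** *If a smooth cycle bounds a positive current, then it is admissible and homologous to zero over $\mathbf R$.*

**Proof.** Let $\Gamma=\partial T$, and let $\kappa$ be $\omega$ or $\varphi$ as in Example 1.3. Since $\kappa$ is closed and vanishes on $\phi$-planes, $\int_\Gamma\kappa\wedge b=\pm T(\kappa\wedge db)=0$ for every form $b$. Hence $\kappa|_\Gamma=0$. ∎

There are no further conditions.

**MAIN THEOREM 1.5.** *Every admissible smooth cycle $\Gamma$ which is homologous to zero over $\mathbf R$ bounds a positive current in $X$. This current can be chosen to have integrable coefficients, and to be smooth and strictly positive on $X-\operatorname{supp}\Gamma$.*

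Harvey and Lawson ask in [HL₄] which cycles bound $\phi$-submanifolds, and which bound positive currents. They show that $\Gamma$ bounds a positive current of mass at most $\lambda$ if and only if
$$\int_\Gamma\alpha\ \ge\ -\lambda\qquad\text{whenever } d\alpha+\phi\ge0\text{ on all $\phi$-planes}$$
[HL₄, Thm. 4.3]. Theorem 1.5 says exactly when such a $\lambda$ exists.

In a complex manifold, a smooth cycle with a real analytic point on each component bounds a positive holomorphic chain as soon as it bounds a positive current [HL₃, Thm. 2.7]. In our geometries the two questions have different answers.

**Theorem 1.6.**

(a) *Every $X$ contains an admissible, null-homologous, real analytic embedded sphere $\Gamma$ such that no positive multiple of $\Gamma$ bounds a $\phi$-chain.*

(b) *Fix a compact oriented $(p-1)$-manifold. In the special Lagrangian, associative and Cayley cases, consider its admissible embeddings in $X$ with the $C^\infty$ topology. Those for which some non-zero multiple bounds a $\phi$-chain form a meagre set.*

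The complex result rests on Siu's theorem [Siu]: the upper level sets $\{\Theta(T,\cdot)\ge c\}$, $c>0$, of the density of a closed positive current are subvarieties. Our construction shows that this fails as well.

**Definition 1.7.** Let $A\subset X$ be an oriented smooth $p$-dimensional submanifold, not necessarily closed, and let $E\subset A$ be compact. We say that $A$ is **calibrated to infinite order along $E$** if $\operatorname{dist}(T_xA,G)\le C_k\operatorname{dist}(x,E)^k$ near $E$, for every $k$.

**Theorem 1.8.** *If $A$ is calibrated to infinite order along $E$, there is a closed positive current $T$ on $X$, smooth on $X-E$, with $T\llcorner E=[A]\llcorner E$ and*
$$\Theta(T,x)=1\ \text{ for }x\in E,\qquad \Theta(T,x)=0\ \text{ for }x\notin E.$$

Thus $E$ may be a Cantor set in a $\phi$-submanifold. It may be a closed disk in one, and then the part of $T$ with positive density is not closed. By Lemma 5.1 it may also be any compact admissible submanifold, for instance any closed oriented surface in a $G_2$-manifold. Taking $X$ flat gives such currents on balls in $\mathbf C^p$, $\mathbf R^7$ and $\mathbf R^8$.

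**Remark 1.9.** The proof uses the closed positive current defined by $\phi$ itself. It therefore does not apply to compactly supported currents in Euclidean space, and we do not decide whether the two boundary questions agree there. In that setting Fu [Fu] showed that moment conditions do not characterize the boundaries of special Lagrangian submanifolds.

The method is to attach to $\Gamma$ a sheet which is calibrated to infinite order, and to spread it out as it leaves $\Gamma$. In terms of a regularized distance $r$ to the sheet, this creates errors slightly larger than $r^{2-m}$. An inequality proved in §2 provides a closed current of size $r^{2-m-\epsilon}$, for a fixed $\epsilon>0$, which is positive enough to absorb them.

**Note.** We use the metric to identify forms with multivectors, and currents with generalized multivector fields. Then $\partial=-\sum_\mu \epsilon_\mu\lrcorner\,\nabla_{\epsilon_\mu}$ in any orthonormal frame $\epsilon_\mu$, and $\phi$ is a closed current of dimension $p$. The letters $c,C$ denote positive constants which may change from line to line. The metric is Ricci-flat, so it and $\phi$ are real analytic [DK].

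## 2. The Cone of Calibrated Planes

Let $\mathcal I$ be the ideal in the exterior algebra of a cotangent space generated by:

- $\omega$ and $\operatorname{Im}\Omega$, in the special Lagrangian case;
- the forms $v\lrcorner\psi$, in the associative case;
- $\varphi$, in the coassociative case;
- $\Lambda^4_7=\mathfrak{so}(8)\cdot\Phi$, in the Cayley case.

Let $\Lambda_k$ be the space of $k$-vectors annihilated by $\mathcal I$. The following facts are standard [HL₁, Chs. III, IV].

The ideal $\mathcal I$ vanishes on $\phi$-planes, and a $(p-1)$-plane is admissible exactly when $\mathcal I$ vanishes on it. For a $(p-1)$-vector $\gamma$, define the vector $\nu(\gamma)$ by $\langle\nu(\gamma),w\rangle=\phi(\gamma\wedge w)$. If $\gamma$ is a unit admissible plane, then $\gamma\wedge\nu(\gamma)\in G$.

The structure group is transitive on pairs $(\xi,f)$, where $\xi\in G$ and $f\in\xi^\perp$ is a unit vector. For each pair there are orthonormal bases $e_1,\dots,e_p$ of $\xi$ and $f_1=f,\dots,f_m$ of $\xi^\perp$ in which $\phi$ has, respectively, the **normal form**
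$$\begin{aligned}
&\operatorname{Re}\,(e_1+\mathrm i f_1)\wedge\dots\wedge(e_p+\mathrm i f_p),\\
&e_{123}-e_1\wedge\varepsilon_1'-e_2\wedge\varepsilon_2'-e_3\wedge\varepsilon_3',\\
&e_{1234}-f_{23}\wedge\varepsilon_1-f_{31}\wedge\varepsilon_2-f_{12}\wedge\varepsilon_3,\\
&e_{1234}-\varepsilon_1\wedge\varepsilon_1'-\varepsilon_2\wedge\varepsilon_2'-\varepsilon_3\wedge\varepsilon_3'+f_{1234}.
\end{aligned}$$
Here $\varepsilon_1=e_{12}+e_{34}$, $\varepsilon_2=e_{13}+e_{42}$, $\varepsilon_3=e_{14}+e_{23}$, and the $\varepsilon_i'$ are the same expressions in the $f_j$. Each monomial, taken with its sign, is a $\phi$-plane. We call these the **terms** of $\phi$.

Let $\phi_2$ be the sum of the terms containing exactly two $f_j$. It depends only on $\xi$. The sum of those which contain $f=f_1$ is
$$\phi_2^f=f\wedge(f\lrcorner\phi_2).$$

**Lemma 2.1.** *We have $\Lambda=\Lambda_p$, and $\phi$ is interior to $\Lambda_+$ in $\Lambda$.*

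**Proof.** The space $\Lambda_p$ is a sum of inequivalent irreducible real representations, one of which is $\mathbf R\phi$. For $SU(p)$ the others are the real primitive multivectors of type $(a,b)+(b,a)$, with $a+b=p$ and $a\ge b\ge1$. For $G_2$ the other has dimension 27. For $\mathrm{Spin}(7)$ they have dimensions 27 (self-dual) and 35 (anti-self-dual).

A $\phi$-plane $\xi$ has a non-zero component in each summand. For $SU(p)$, expand $e_1\wedge\dots\wedge e_p$ by type. For $G_2$, note that $\xi\notin\mathbf R\phi$. For $\mathrm{Spin}(7)$, note that $\xi-*\xi\ne0$ and $\xi+*\xi\notin\mathbf R\phi$. Hence the invariant subspace $\Lambda$ is all of $\Lambda_p$.

The invariant average of $G$ is a positive multiple of $\phi$. So every non-zero functional on $\Lambda$ which is non-negative on $G$ is positive at $\phi$. ∎

It follows that
$$\mathcal B=\{\beta\in\Lambda^*:\ \beta\ge0\text{ on }G,\ \ \beta(\phi)=1\}$$
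is compact. An element of $\Lambda$ is strictly positive exactly when every $\beta\in\mathcal B$ is positive on it. The next result is the source of the flexibility.

**Theorem 2.2.** *There is a constant $c_0\in(0,1]$ such that*
$$\beta(\xi)+\beta(\phi_2^f)\ \ge\ c_0$$
*for all $\beta\in\mathcal B$ and all pairs $(\xi,f)$.*

**Proof.** Suppose $\beta\ge0$ on $G$, and $\beta$ vanishes on $\xi$ and on the terms of $\phi_2^f$. By compactness it suffices to show that $\beta$ vanishes on every term of $\phi$.

*The special Lagrangian case.* Let $\xi_I$ be obtained from $\xi$ by replacing $e_j$ with $f_j$ for $j\in I$. The terms of $\phi$ are $(-1)^{|I|/2}\xi_I$ with $|I|$ even. If $\sum\theta_j=0$, then $\bigwedge_j(\cos\theta_j\,e_j+\sin\theta_j\,f_j)\in G$. Averaging over $\pm\theta$ gives
$$\sum_{|I|\text{ even}}\beta(\xi_I)\prod_{j\in I}\sin\theta_j\prod_{j\notin I}\cos\theta_j\ \ge\ 0. \tag{2.1}$$
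For distinct $j,k\ne1$, take $\theta_1=-2t$ and $\theta_j=\theta_k=t$, with $t$ small and the other angles zero. Then (2.1) gives $\beta(\xi_{jk})\ge0$. Since $-\xi_{jk}\in G$, we get $\beta(\xi_{jk})=0$.

For $|I|\ge4$, use induction on $|I|$ and take small angles which are non-zero exactly on $I$. Only the term indexed by $I$ survives in (2.1). We may make either one or two of the angles negative, so the product of the sines takes both signs. Hence $\beta(\xi_I)=0$.

*The associative case.* For $j=2,3,4$, the terms not involving $f_j$ make up a special Lagrangian normal form on $f_j^\perp$, up to the order and signs of the basis vectors. This space contains $\xi$ and $f_1$. By the first case $\beta$ vanishes on these terms. Every term omits one of $f_2,f_3,f_4$.

*The coassociative case.* For each $i$, the form $e_i\lrcorner\phi$ is a special Lagrangian normal form on $e_i^\perp$ in the same sense. Apply the first case to $\beta(e_i\wedge\cdot)$. Every term contains some $e_i$.

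*The Cayley case.* Each $e_i\lrcorner\phi$ is an associative normal form, so $\beta$ vanishes on every term except possibly $f_{1234}$. Moreover $\phi=\operatorname{Re}\bigwedge(e_j+\mathrm i f_j)+\frac12(\sum e_j\wedge f_j)^2$, and the special Lagrangian planes of the first summand are Cayley. The first case with $p=4$ gives $\beta(f_{1234})=0$. ∎

Let $K_\xi\subset\operatorname{Hom}(\xi,\xi^\perp)$ be the tangent space of $G$ at $\xi$. For $v\in\operatorname{Hom}(\xi,\xi^\perp)$ write
$$v\cdot\xi=\sum_i v(e_i)\wedge(e_i\lrcorner\xi)$$
for the corresponding variation of $\xi$. If $v\in K_\xi$, then $v\cdot\xi\in\Lambda$.

**Lemma 2.3.**

(a) *For $v\in K_\xi$ and $\beta\in\mathcal B$, we have $|\beta(v\cdot\xi)|\le C|v|\sqrt{\beta(\xi)}$.*

(b) *For each non-zero $\eta\in\xi^\perp$, the map $K_\xi\to\xi$, $v\mapsto v^t\eta$, is onto.*

**Proof.** Along a geodesic of $G$ with unit initial velocity $v$, we have $0\le\beta(\xi)+t\beta(v\cdot\xi)+Ct^2$ for all real $t$. This gives (a).

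For (b), take $\eta=f_1$. Given $i$, some term of $\phi_2^f$ omits $e_i$. Write it as $\zeta\wedge f_1\wedge f'$, where $\xi=\zeta\wedge e_i\wedge e'$ and $e',f'$ are basis vectors up to sign. The planes
$$\zeta\wedge(\cos t\,e_i+\sin t\,f_1)\wedge(\cos t\,e'+\sin t\,f')$$
lie in $G$, and their velocity $v$ at $t=0$ satisfies $v^tf_1=e_i$. ∎

Let $L(\eta):\xi\to K_\xi$ be the right inverse of least norm of the map in (b). It is smooth for $\eta\neq0$, odd, homogeneous of degree $-1$, and equivariant under the stabilizer of $\xi$.

## 3. The Linear Boundary Equation

Here we solve the boundary problem for currents with values in $\Lambda$, without regard to sign. Since $d$ preserves sections of $\mathcal I$ in degrees below $p$, the operator $\partial$ gives a complex $\Lambda_p\to\Lambda_{p-1}\to\Lambda_{p-2}$.

**Theorem 3.1.** *There is a pseudodifferential operator $\mathcal G$ of order $-1$, from currents of dimension $p-1$ to currents with values in $\Lambda$, such that $\partial\mathcal GB=B$ for every boundary $B$ with values in $\Lambda_{p-1}$.*

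**Lemma 3.2.** *The complex is elliptic at $\Lambda_{p-1}$.*

**Proof.** Let $\zeta\ne0$ be a covector and $a$ a $(p-1)$-form with $\zeta\wedge a\in\mathcal I$. By duality it suffices to find $a'\in\mathcal I$ with $\zeta\wedge a=\zeta\wedge a'$.

In the associative case $\zeta\wedge a=v\lrcorner\psi$, so $\zeta\wedge(v\lrcorner\psi)=0$. Thus the endomorphism $\zeta\otimes v$ annihilates $\psi$ and lies in $\mathfrak g_2\subset\mathfrak{so}(7)$. This forces $v=0$.

In the Cayley case $\zeta\wedge a$ is self-dual and divisible by $\zeta$, so it is zero.

In the coassociative case $\zeta\wedge a=\varphi\wedge b$, so $\varphi\wedge\zeta\wedge b=0$. Multiplication by $\varphi$ is injective on 2-forms. Hence $b=c\zeta$ for a real number $c$, and we take $a'=-c\varphi$.

In the special Lagrangian case we may assume $\zeta=dx_1$ and $\zeta\wedge a=\omega\wedge b+c\operatorname{Im}\Omega$, with $c$ real. On $\ker\zeta=\mathbf R\times\mathbf C^{p-1}$ write $b=b_0+dy_1\wedge b_1$. If $\omega',\Omega'$ are the standard forms on $\mathbf C^{p-1}$, then
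$$\omega'\wedge b_0=0,\qquad\omega'\wedge b_1+c\operatorname{Re}\Omega'=0.$$
The Lefschetz decomposition gives $c=0$ and $b_0=b_1=0$. So $b=\zeta\wedge b'$, and we take $a'=\omega\wedge b'$. ∎

**Lemma 3.3.** *If $\alpha$ is a smooth $(p-1)$-form and $d\alpha$ is a section of $\mathcal I$, then $d\alpha=d\alpha'$ for a section $\alpha'$ of $\mathcal I$.*

**Proof.** In the Cayley case $d\alpha$ is exact and self-dual, hence zero.

In the associative case $d\alpha=v\lrcorner\psi$, so $v$ preserves $\psi$ and is a Killing field. By Bochner's theorem $v$ is parallel. Then $d\alpha$ is harmonic, hence zero.

In the coassociative case $d\alpha=\varphi\wedge b$, so $db=0$. Write $b=b_0+db_1$ with $b_0$ harmonic. The form $\varphi\wedge b_0$ is harmonic and exact, hence zero. Take $\alpha'=-b_1\varphi$.

In the special Lagrangian case $d\alpha=\omega\wedge b+h\operatorname{Im}\Omega$. Define $v$ by $v\lrcorner\omega=dh$. Differentiate the first equation, and contract $\omega\wedge\operatorname{Im}\Omega=0$ with $v$. This gives $\omega\wedge(db-v\lrcorner\operatorname{Im}\Omega)=0$, so $v\lrcorner\operatorname{Im}\Omega=db$ is exact. Since $Jdh\wedge\Omega=\pm\mathrm i\,dh\wedge\Omega$, the Hodge star of $v\lrcorner\operatorname{Im}\Omega$ is the product of $dh$ with a parallel form. Thus $v\lrcorner\operatorname{Im}\Omega$ is also coclosed, and so it vanishes. Therefore $h$ is constant and $db=0$. With $b=b_0+db_1$ as before, $\omega\wedge b_0+h\operatorname{Im}\Omega$ is harmonic and exact, hence zero. Take $\alpha'=\omega\wedge b_1$. ∎

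**Proof of Theorem 3.1.** Let $\partial^\dagger$ denote the formal adjoints in the complex. By Lemma 3.2, the operator $\Box=\partial\partial^\dagger+\partial^\dagger\partial$ is elliptic on $\Lambda_{p-1}$. Let $\Box^{-1}$ be its Green's operator. Define $\mathcal G$ to be orthogonal projection onto $\Lambda_{p-1}$ followed by $\partial^\dagger\Box^{-1}$.

If $\alpha\in\ker\Box$, then $\partial^\dagger\alpha=0$, which says that $d\alpha$ is a section of $\mathcal I$. By Lemma 3.3, $\alpha$ is the sum of a closed form and a section of $\mathcal I$. The current $B$ annihilates both, so $B\perp\ker\Box$. Therefore
$$B-\partial\mathcal GB=\partial^\dagger\partial\,\Box^{-1}B.$$
The left side is killed by $\partial$ and the right side by $\partial^\dagger$. Their common value thus lies in $\ker\Box$. It is also orthogonal to $\ker\Box$, so it is zero. ∎

## 4. Thickening a Calibrated Sheet

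Let $A$ be calibrated to infinite order along $E$. We shrink $A$ about $E$ whenever necessary. Put
$$\tau=m-2+\tfrac12c_0,$$
and fix $\delta>0$, the reciprocal of an integer, with $3\delta<\frac12c_0$.

Let $\xi(x)$ be the $\phi$-plane nearest to $T_xA$. It is smooth in $x$, and $\xi-TA$ vanishes to infinite order on $E$.

**Lemma 4.1.** *There is a smooth function $s\ge0$ on $A$, vanishing exactly on $E$ and to infinite order there, such that*
$$|\xi-TA|+|\nabla(\xi-TA)|\le s,\qquad|\nabla^js|\le Cs^{1-j\delta/2}\quad(j\le3).$$

**Proof.** Let $\epsilon$ denote the left side of the first inequality. Take a Whitney partition of unity $\chi_i$ on $A-E$. Its supports have bounded overlap and have diameters comparable to their distances $d_i$ from $E$, and $|\nabla^j\chi_i|\le C_jd_i^{-j}$. Put
$$g=\sum_i\Big(e^{-1/d_i}+\sup_{\operatorname{supp}\chi_i}\epsilon^{\delta/2}\Big)\chi_i.$$
The coefficients decay faster than every power of $d_i$. So $g$ extends smoothly by zero and vanishes to infinite order on $E$. Take $s=g^{2/\delta}$. ∎

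The map $(x,y)\mapsto\exp_xy$, for $x\in A$ and small $y\in\xi(x)^\perp$, parametrizes a neighborhood $U$ of $E$. Let $\pi:U\to A$ be the projection, and put
$$r=\big(|y|^2+s(x)\big)^{1/2}.$$
This function is Lipschitz and vanishes exactly on $E$. We may assume $r<\frac12$. By Lemma 4.1,
$$|\nabla^js|\le Cr^{2-j\delta}\qquad(j\le3). \tag{4.1}$$
In this section and the next, **$O(r^k)$ denotes a smooth tensor field $h$ on $U-E$ with $|h|+r|\nabla h|\le Cr^k$.**

Locally on $A$, choose frames $e_i$ of $\xi$ and $f_j$ of $\xi^\perp$ in which $\phi$ has its normal form. Extend these frames, together with $\xi$ and $\phi_2$, to $U$ by parallel transport along the normal geodesics. The normal form is preserved. We write $y=\sum y^jf_j$, and denote coordinate derivatives by $D_x$ and $D_y$.

Let $\varpi^j_k$ be the connection forms of the induced connection on $\xi^\perp\to A$, and put $\vartheta^j=dy^j+\sum_k y^k\pi^*\varpi^j_k$. The coframe dual to $e_i,f_j$ satisfies
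$$f^j=\vartheta^j+O(r^2),\qquad e^i=\pi^*(e^i|_A)+O(r). \tag{4.2}$$
To see this, take a tangent vector with base component $v\in T_xA$ and covariant fibre component $w\in\xi^\perp$. Its image under the exponential map is the endpoint of a Jacobi field with initial value $v$ and initial derivative $w+w'$, where $w'\in\xi$ is linear in $y$. This endpoint is the parallel transport of $v+w+w'$, up to a smooth term of second order in $y$. Finally, $\pi^*(f^j|_A)=O(r^2)$ by Lemma 4.1. This proves (4.2).

**Lemma 4.2.** *Suppose the coefficients $h$ of a multivector field $S$ in these frames satisfy $h=O(r^k)$, $D_yh=O(r^{k-1})$ and $D_xh=O(r^{k-\delta})$. Then on $U-E$*
$$\partial S=-\sum_jf_j\lrcorner\,D_{y^j}S+O(r^{k-\delta}),$$
*where $D_{y^j}$ acts on the coefficients.*

**Proof.** By (4.2), $f_j=D_{y^j}+O(r)$, and $e_i$ is a smooth combination of the $D_x$ up to $O(r)$. The covariant derivatives of the frame are smooth. Substitute in the formula for $\partial$. ∎

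Call a function $H(\sigma,y)$ **homogeneous of degree $k$** if it is smooth on $([0,\infty)\times\mathbf R^m)-\{(0,0)\}$ and $H(t^2\sigma,ty)=t^kH(\sigma,y)$ for $t>0$. From now on we substitute
$$\sigma=s(x)+\lambda^2,\qquad0\le\lambda\le1.$$
If $k\le0$, then by (4.1) the resulting function satisfies the hypotheses of Lemma 4.2, uniformly in $\lambda$. The Gaussian
$$\rho_\sigma(y)=(2\pi\sigma)^{-m/2}e^{-|y|^2/2\sigma}$$
is homogeneous of degree $-m$.

**Proposition 4.3.** *There are closed currents $Y_\lambda$ on $U$, for $0\le\lambda\le1$, such that on $U-E$*
$$Y_\lambda=\rho_\sigma\,\xi+u_\lambda\cdot\xi+O(r^{2-2\delta-m}),\qquad u_\lambda\in K_\xi,\quad u_\lambda=O(r^{1-\delta-m}), \tag{4.3}$$
*uniformly in $\lambda$. These fields are smooth on $(U-E)\times[0,1]$. For $\lambda>0$ the current $Y_\lambda$ is smooth on $U$. The current $Y_0$ is the sum of $[A]\llcorner E$ and the integrable field (4.3).*

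**Proof.** *Step 1: a Thom form of variable thickness.* The Mathai–Quillen form [MQ] of the oriented bundle $\xi^\perp\to A$ is a closed $m$-form of the shape
$$\rho_1(y)\sum_I\pi^*c_I\wedge\vartheta^I.$$
Here $I\subset\{1,\dots,m\}$ has $m-|I|$ even, $c_I$ is a smooth form of degree $m-|I|$ on $A$, and $c_{\{1,\dots,m\}}=1$. For $\lambda>0$, pull it back by $(x,y)\mapsto(x,y/\sqrt\sigma)$. Since $ds\wedge ds=0$ and $D_y\rho_\sigma=-y\rho_\sigma/\sigma$, the result is the closed form
$$\Upsilon_\lambda=\sum_I\sigma^{(m-|I|)/2}\,\pi^*c_I\wedge\Big(\rho_\sigma\vartheta^I+\tfrac12\,ds\wedge\sum_jD_{y^j}\rho_\sigma\;D_{y^j}\lrcorner\,\vartheta^I\Big). \tag{4.4}$$
Let $Z_\lambda$ be the closed current $\alpha\mapsto\int_U\alpha\wedge\Upsilon_\lambda$.

Define $a=\sum a_ie_i$ by $ds=\sum a_i\,e^i|_A$. By (4.1), $a=O(r^{2-\delta})$ and $D_xa=O(r^{2-2\delta})$. The summands of (4.4) with $|I|<m$ are $O(r^{2-m})$. Applying (4.2) to the remaining summand gives
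$$Z_\lambda=\rho_\sigma\xi+w\cdot\xi+O(r^{2-\delta-m}),\qquad w(e)=-\tfrac12\langle a,e\rangle\,\nabla_y\rho_\sigma\quad(e\in\xi). \tag{4.5}$$

*Step 2: correcting the slope.* The map $w$ need not lie in $K_\xi$. We correct it by a boundary. For $e\in\xi$, define a function $W(e)$ on each fibre, with values in $\Lambda^2\xi^\perp$, by its Fourier transform in $y$:
$$\widehat{W(e)}(\eta)=\tfrac12\,\eta\wedge\big(L(\eta)a\big)(e)\;e^{-\sigma|\eta|^2/2}.$$
The factor in front of the exponential is real, even, and homogeneous of degree zero. Its inverse transform is a homogeneous distribution of degree $-m$, smooth away from the origin, and $W(e)$ is the convolution of this distribution with $\rho_\sigma$. So the coefficients of $W$ are sums of products $a_i(x)H(\sigma,y)$, with $H$ homogeneous of degree $-m$.

By the equivariance of $L$, the field
$$S_\lambda=\sum_iW(e_i)\wedge(e_i\lrcorner\xi)$$
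is independent of the frames. Lemma 4.2, with $k=2-\delta-m$, gives
$$\partial S_\lambda=-(\operatorname{div}W)\cdot\xi+O(r^{2-2\delta-m}),\qquad\operatorname{div}W=\sum_jf_j\lrcorner\,D_{y^j}W.$$
Put $Y_\lambda=Z_\lambda+\partial S_\lambda$ and $u_\lambda=w-\operatorname{div}W=O(r^{1-\delta-m})$.

With $v=L(\eta)a$ we have $\langle\eta,v(e)\rangle=\langle a,e\rangle$. Therefore
$$\widehat{\operatorname{div}W(e)}=\tfrac{\mathrm i}2\big(|\eta|^2v(e)-\langle a,e\rangle\eta\big)\widehat{\rho_\sigma},\qquad\widehat{w(e)}=-\tfrac{\mathrm i}2\langle a,e\rangle\,\eta\,\widehat{\rho_\sigma}.$$
It follows that $\widehat{u_\lambda}=-\frac{\mathrm i}2|\eta|^2\widehat{\rho_\sigma}\,L(\eta)a$. Hence $u_\lambda$ takes values in $K_\xi$, and (4.3) holds for $\lambda>0$.

*Step 3: the limit.* All the formulas are smooth on $U-E$ up to $\lambda=0$. The last two terms of (4.3) are dominated by the integrable function $C|y|^{1-\delta-m}$. As $\lambda\to0$, the probability measure $\rho_\sigma\,dy$ tends to $\rho_{s(x)}\,dy$ if $x\notin E$, and to the point mass at $y=0$ if $x\in E$. So $Y_\lambda$ converges to the current described, which is therefore closed. ∎

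Now suppose that $E=\operatorname{supp}\Gamma$ and that $A$ is a two-sided collar of $E$. Let $A_k^+$ be the side of $\Gamma_k$ which induces its given orientation. Let $\mathbf n$ be the function equal to $n_k$ on $\pi^{-1}(A_k^+)$ and to zero elsewhere.

**Lemma 4.4.** *The current $\mathbf nY_0$ is smooth on $U-E$, and $\partial(\mathbf nY_0)=\Gamma$ in $U$.*

**Proof.** The field $S_\lambda$ vanishes to infinite order over $E$, because $a$ does. When $\lambda=0$ this holds at the points with $y\neq0$, where (4.4) also vanishes to infinite order. This gives the smoothness.

For $\lambda>0$ it follows that $\mathbf n\,\partial S_\lambda=\partial(\mathbf nS_\lambda)$. By Stokes' theorem,
$$\partial(\mathbf nY_\lambda)(\alpha)=\sum_kn_k\int_{\pi^{-1}(\Gamma_k)}\alpha\wedge\Upsilon_\lambda.$$
Over $\Gamma_k$ we have $\sigma=\lambda^2$ and $ds=0$, so the right side tends to $\int_\Gamma\alpha$ as $\lambda\to0$. Also $\mathbf nY_\lambda\to\mathbf nY_0$, as in Step 3. ∎

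Two further closed currents will supply positivity. The first is
$$Q=\int_0^1Y_\lambda\,\lambda^{\delta-1}d\lambda.$$
It has integrable coefficients and is smooth on $U-E$. By (4.3),
$$Q=q\,\xi+u'\cdot\xi+O(r^{2-2\delta-m}),\qquad cr^{\delta-m}\le q\le Cr^{\delta-m}, \tag{4.6}$$
with $u'\in K_\xi$ and $u'=O(r^{1-\delta-m})$. The lower bound on $q$ comes from the interval $r\le\lambda\le2r$, where $\rho_\sigma\ge cr^{-m}$. The upper bound follows from $\rho_\sigma\le C(r+\lambda)^{-m}$.

The second is modelled on the operator $dd^\phi$ of [HL₄].

**Proposition 4.5.** *The closed current $P=-\partial\big(r^{-\tau}y\wedge\phi_2\big)$ has integrable coefficients, and*
$$P=r^{-\tau}\Pi+O(r^{2-2\delta-m}),$$
*where $\Pi$ is bounded, takes values in $\Lambda$, and satisfies*
$$\beta(\Pi)\ \ge\ \tfrac12c_0-\beta(\xi)\qquad\text{for all }\beta\in\mathcal B. \tag{4.7}$$

**Proof.** Replace $r^2$ by $r^2+\lambda^2$ and let $\lambda\to0$. The first derivatives of the potential are dominated by $C|y|^{-\tau}$, and $\tau<m$. Hence $P$ is the integrable field computed on $U-E$.

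Write $y=|y|f$ with $f$ a unit vector. We have
$$\sum_jf_j\lrcorner(f_j\wedge\phi_2)=(m-2)\phi_2,\qquad f\lrcorner(f\wedge\phi_2)=\phi_2-\phi_2^f.$$
Lemma 4.2, with $k=1-\tau$, gives $P=r^{-\tau}\Pi+O(r^{1-\tau-\delta})$, where
$$\Pi=(m-2-\mu)\,\phi_2+\mu\,\phi_2^f,\qquad\mu=\tau|y|^2/r^2\in[0,\tau].$$
The error is as claimed, since $1-\tau-\delta\ge2-2\delta-m$.

The terms of $\phi$ are $\phi$-planes, so $0\le\beta(\phi_2^f)\le\beta(\phi_2)\le1$. If $\mu\le m-2$, then $\beta(\Pi)\ge(m-2)\beta(\phi_2^f)\ge\beta(\phi_2^f)$. If $\mu>m-2$, then $\beta(\Pi)\ge\beta(\phi_2^f)-\frac12c_0$. In both cases Theorem 2.2 gives (4.7). ∎

**Remark 4.6.** This is the step which fails for Kähler calibrations. In complex codimension one, $m=2$ and $\Pi=0$. In higher codimension Theorem 2.2 is false. The gain in Proposition 4.5 is of the same kind as the one found by Stein and Weiss [SW] for powers of the gradient of a harmonic function.

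## 5. Completing the Construction

We first produce the sheet. The real analytic statement below is the extension theorem of [HL₁].

**Lemma 5.1.** *A compact oriented admissible submanifold $\Gamma$ has a two-sided collar $A$ which is calibrated to infinite order along $\Gamma$. A connected oriented admissible real analytic immersed submanifold, compact or not, lies in a connected real analytic immersed $\phi$-submanifold.*

**Proof.** Let $\gamma$ be the unit $(p-1)$-vector field orienting $\Gamma$. Consider the initial value problem
$$\frac{dF_t}{dt}=\nu(F_{t*}\gamma),\qquad F_0=\text{the inclusion of }\Gamma.$$
It determines a formal power series in $t$. Borel's lemma gives a smooth $F$ which solves it to infinite order at $t=0$. In the analytic case the Cauchy–Kovalevskaya theorem gives local solutions, and these patch by uniqueness.

Let $\kappa$ be $\omega$ or $\varphi$ in the cases where admissibility is a condition. For *every* simple $(p-1)$-vector $\gamma'$, the form $\nu(\gamma')\lrcorner\kappa$ vanishes on the plane of $\gamma'$. Indeed, for $v,w$ in this plane,
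$$\omega(\nu(\gamma'),v)=\pm\operatorname{Im}\Omega(\gamma'\wedge v)=0,\qquad\varphi(\nu(\gamma'),v,w)=\psi\big(\gamma'\wedge(v\times w)\big)=0.$$
The last equality holds because $z\lrcorner\psi$ vanishes on associative planes for all $z$.

Cartan's formula now shows that $F_t^*\kappa$ vanishes to infinite order in $t$, and identically in the analytic case. By the Łojasiewicz inequality, the tangent planes of $F_t(\Gamma)$ are admissible up to errors of infinite order. Since $\gamma'\wedge\nu(\gamma')\in G$ for unit admissible $\gamma'$, the image of $F$ has the required property. ∎

**Lemma 5.2.** *Let $\mathcal P$ be a pseudodifferential operator of order zero on $X$. Let $h=O(r^{k-m})$ have compact support in $U$, where $0<k<m$. Then $\mathcal Ph$ is integrable and smooth off $E$, and $|\mathcal Ph|\le Cr^{k-\delta-m}$ near $E$.*

**Proof.** The operator $\mathcal P$ is bounded on $L^q$ for $1<q<\infty$ and on the Hölder space $C^\delta$. Off the diagonal its kernel is smooth and bounded by $C\operatorname{dist}^{-n}$ [St, Ch. VI]. Since $|h|\le C|y|^{k-m}$, we have $h\in L^q$ for some $q>1$. This proves the first two assertions.

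Fix $z\notin E$ near $E$, and put $r_0=r(z)$. On a ball $B(z,2cr_0)$, the function $r$ is comparable to $r_0$. Using a cutoff, write $h=h_1+h_2$, with $h_1$ supported in this ball and $h_2=0$ on $B(z,cr_0)$. Then
$$|\mathcal Ph_1(z)|\le C\|h_1\|_{C^\delta}\le Cr_0^{k-\delta-m}.$$
Also $\int_{B(z,R)}|h|\le CR^{p+k}$ for all $R$. Summing over the radii $R=2^jcr_0$ gives
$$|\mathcal Ph_2(z)|\le C\sum R^{-n}R^{p+k}\le Cr_0^{k-m}.\qquad∎$$

**Proof of Theorems 1.5 and 1.8.** For Theorem 1.5, take $E=\operatorname{supp}\Gamma$, take $A$ from Lemma 5.1, and put $Y=\mathbf nY_0$. For Theorem 1.8, put $\Gamma=0$ and $Y=Y_0$. In both cases
$$\partial(Y+Q+P)=\Gamma\qquad\text{in }U.$$
By §4 we can write $Y+Q+P=T^0+T^1$, where $T^1=O(r^{2-2\delta-m})$ and
$$T^0=[A]\llcorner E+\varrho\,\xi+u\cdot\xi+r^{-\tau}\Pi.$$
Here $\varrho\ge cr^{\delta-m}$, $u\in K_\xi$ and $|u|\le Cr^{1-\delta-m}$. The term $[A]\llcorner E$ is zero in the case of Theorem 1.5. The current $T^0$ has values in $\Lambda$.

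Choose $\chi\in C_0^\infty(U)$ equal to 1 near $E$, and put
$$B=\Gamma-\partial(\chi T^0).$$
Since $\Gamma$ is null-homologous and admissible, $B$ is a boundary with values in $\Lambda_{p-1}$. By Theorem 3.1, for any constant $C_1$ the current
$$T=\chi T^0+\mathcal GB+C_1\phi$$
has values in $\Lambda$ and satisfies $\partial T=\Gamma$.

The difference $B-\partial(\chi T^1)=\Gamma-\partial\big(\chi(Y+Q+P)\big)$ is smooth on $X$. Apply Lemma 5.2 to $\mathcal P=\mathcal G\partial$ and $h=\chi T^1$. It shows that $\mathcal GB$ is integrable and smooth off $E$, and that
$$|\mathcal GB|\le Cr^{2-3\delta-m}\qquad\text{near }E.$$

Now take a point of $U-E$ near $E$. Let $\beta\in\mathcal B$, and put $b=\beta(\xi)\ge0$. By Lemma 2.3(a) and (4.7),
$$\beta(T^0+\mathcal GB)\ \ge\ \big(cr^{\delta-m}-r^{-\tau}\big)b-Cr^{1-\delta-m}\sqrt b+\tfrac12c_0r^{-\tau}-Cr^{2-3\delta-m}.$$
Since $\tau<m-\delta$, the coefficient of $b$ is at least $\frac c2r^{\delta-m}$ for small $r$. Completing the square in $\sqrt b$ gives
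$$\beta(T^0+\mathcal GB)\ \ge\ \tfrac12c_0\,r^{2-c_0/2-m}-Cr^{2-3\delta-m}.$$
This is positive for small $r$, because $3\delta<c_0/2$.

So $\chi T^0+\mathcal GB$ is strictly positive at all points off $E$ in some neighborhood of $E$. Outside that neighborhood it is bounded. By Lemma 2.1, a large choice of $C_1$ makes $T$ strictly positive on all of $X-E$. The part of $T$ on $E$ is $[A]\llcorner E$, which is positive. This proves Theorem 1.5.

For Theorem 1.8 it remains to compute the density. It is zero off $E$, where $T$ is smooth. Near $z\in E$, the current $T$ differs from $[A]\llcorner E+\rho_s\xi$ by a field bounded by $C|y|^{\delta-m}$. That field has mass at most $CR^{p+\delta}$ in $B(z,R)$. The current $[A]\llcorner E+\rho_s\xi$ is obtained from $A$ by spreading each point $x$ into a Gaussian of variance $s(x)$, and $s=o(R^2)$ on $A\cap B(z,R)$. Its mass in $B(z,R)$ is therefore asymptotic to the volume of $A\cap B(z,R)$. Hence $\Theta(T,z)=1$. ∎

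The relative homology class can also be prescribed, up to a multiple of the class of $\phi$. Compare the relative Hodge question of [HL₃].

**Corollary 5.3.** *Let $\Gamma$ be admissible, and let $\mathfrak a\in H_p(X,\operatorname{supp}\Gamma;\mathbf R)$ have boundary $\Gamma$. Then $\mathfrak a+\lambda[\phi]$ contains a positive current for all large $\lambda$ if and only if $\mathfrak a$ annihilates the harmonic $p$-forms in $\mathcal I$.*

**Proof.** Positive currents, including $\phi$, annihilate $\mathcal I$. So the condition is necessary.

Conversely, take $T$ from Theorem 1.5, and let $h$ be the harmonic representative of the absolute class $\mathfrak a-[T]$. The Hodge Laplacian preserves the splitting into $\Lambda$ and $\mathcal I$ [J]. The hypothesis therefore says that $h$ has values in $\Lambda$. Then $T+h+\lambda\phi$ is positive for large $\lambda$. ∎

## 6. Cycles Which Bound No Chain

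For $\phi$-chains, the density cannot change along a sheet. Unique continuation arguments of this kind are standard for the Plateau problem (cf. [DL]).

**Lemma 6.1.** *Let $Z$ be a $\phi$-chain without boundary in an open set $\mathcal O$. Let $A$ be a connected real analytic $\phi$-submanifold immersed in $\mathcal O$. Then the density of $Z$ is constant almost everywhere on $A$.*

**Proof.** The current $Z$ is locally mass minimizing. By Almgren's theorem [Al], [DS], there is a closed set $\Sigma\subset\mathcal O$ of Hausdorff dimension at most $p-2$, off which $Z$ is locally an integer multiple of a real analytic submanifold. Near a point of $A-\Sigma$, that submanifold either contains $A$ or meets it in a set of measure zero. So the density agrees almost everywhere with a locally constant function on $A-\Sigma$, and $A-\Sigma$ is connected. ∎

**Proof of Theorem 1.6(a).** We first construct a connected admissible real analytic immersed submanifold $N$ whose closure has infinite $\mathcal H^p$-measure. We work in an analytic chart.

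In the associative and Cayley cases, embed a torus $T^{p+1}$ analytically. Let $N$ be a dense linear immersion of $\mathbf R^{p-1}$ in it.

In the special Lagrangian case, use analytic Darboux coordinates. Let $N$ be the product of a point with $p-1$ analytic immersed plane curves, each dense in an annulus. Its closure has dimension $2p-2>p$.

In the coassociative case, start with a dense linear immersion $F_0$ of $\mathbf R^2$ in an analytic $T^5$. Choose a nowhere zero analytic vector field $w$ along $F_0$, orthogonal to $D_1F_0$, $D_2F_0$ and their cross product. Regard $w$ as a function from $\mathbf R^2$ to $\mathbf R^7$. By the Cauchy–Kovalevskaya theorem, solve near $t=0$ the equation which sets $dF/dt$ equal to the component of $w$ orthogonal to $D_1F\times D_2F$. The solution is an immersed 3-manifold $N$ on which $\varphi$ vanishes, and its closure contains $T^5$.

By Lemma 5.1, $N$ lies in a connected analytic immersed $\phi$-submanifold $A$. Let $D$ be a small round ball in an analytic chart of $A$, and put $\Gamma=-\partial[D]$. This is an admissible null-homologous sphere.

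Suppose $k\Gamma=\partial T$ for a $\phi$-chain $T$ and an integer $k>0$. Then $Z=T+k[D]$ is a closed $\phi$-chain with positive density on $D$. By Lemma 6.1, its support contains $A$, and hence the closure of $N$. But the support of a closed $\phi$-chain in $X$ has finite $\mathcal H^p$-measure. This is a contradiction. ∎

**Proof of Theorem 1.6(b).** Fix an integer $k\ne0$ and a positive integer $M$. The admissible embeddings $\Gamma$ for which $k\Gamma$ bounds a $\phi$-chain of mass at most $M$ form a closed set. This follows from the compactness theorem for integral currents [F, 4.2.17], since positivity passes to weak limits. It suffices to show that every admissible $\Gamma$ is a limit of admissible embeddings of which no non-zero multiple bounds a $\phi$-chain.

We may first make $\Gamma$ real analytic near one point. In the associative and Cayley cases, $\Gamma$ is locally the graph of arbitrary functions. In the special Lagrangian case it is locally, in analytic Darboux coordinates, a graph
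$$x_p=h_1,\qquad y_p=h_2,\qquad y_j=D_jh_0-h_2D_jh_1\quad(j<p),$$
where $h_0,h_1,h_2$ are arbitrary functions of $x_1,\dots,x_{p-1}$. In each case a small compactly supported change makes the functions polynomial near a point.

By Lemma 5.1, $\Gamma$ then lies near this point in an analytic $\phi$-submanifold $A$. Choose a coordinate cube $\mathcal O$ in which $A$ is a coordinate $p$-plane and $\Gamma$ is a coordinate hyperplane of $A$. Move one point of $\Gamma$ off $A$ by a small isotopy with compact support in $\mathcal O$. In the special Lagrangian case take the isotopy to be Hamiltonian. The resulting $\Gamma'$ is admissible. The set $\Gamma'\cap A$ is a proper closed subset of a graph over the hyperplane, so $A-\Gamma'$ is connected.

Suppose $k\Gamma'=\partial T$ for a $\phi$-chain $T$. By Lemma 6.1, applied in $\mathcal O-\Gamma'$, the density of $T$ is almost everywhere equal to a constant $j$ on $A$. Take a smaller cube centered on $\Gamma$ in which $\Gamma'=\Gamma$. For one of the two halves $A'$ of $A$ in this cube, $T+|k|[A']$ has no boundary there. Its density is $j+|k|$ on one half and $j$ on the other. This contradicts Lemma 6.1. ∎

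**Remark 6.2.** Suppose the holonomy of $X$ is exactly $G_2$ or $\mathrm{Spin}(7)$. Then $\mathcal I$ contains no non-zero harmonic $p$-forms [J]. So there is an integral class $\mathfrak c$, close to the ray of $[\phi]$, whose harmonic representative is strictly positive.

Take $D$ as in the proof of Theorem 1.6(a). The proof of Corollary 5.3 shows that the integral relative class $\mathfrak a=-[D]+j\mathfrak c$ contains a positive current for large $j$. The least mass of a real current in $k\mathfrak a$ is then $k\,\phi(\mathfrak a)$. By Theorem 1.6(a), the least mass of an integral current in $k\mathfrak a$ is strictly greater, for every $k\ge1$.

Gaps between real and integral mass go back to Young [Y]; see Liu [L] for recent examples. Here the gap persists for all multiples, although the real minimizer is calibrated by a parallel form.
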